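\documentclass[11pt, leqno]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

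\title{Large Time Profiles of Planar Schr\"odinger--Poisson and Vlasov--Poisson Flows without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the repulsive Schr\"odinger--Poisson and Vlasov--Poisson systems in the plane, for data of any size and with no symmetry. We prove that every solution is asymptotically self-similar on the scale $t\sqrt{2\log t}$: it approaches a compact set of profiles, each of which is a uniformly charged patch together with charged $C^1$ curves. If the curves are absent, the profile is the uniform disc conjectured by Dolbeault and Rein. We then show that, for at least one limit profile, the charge on the curves is at most the charge that disperses more slowly than a free wave. Hence a solution converges to the disc unless the free decay rate of its density fails in every $L^q$, $q>1$. We do not exclude this last alternative, so the conjecture itself is not proved in full.
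\end{abstract}

\tableofcontents

\section{Introduction}

A cloud of like charges in the plane is described in quantum mechanics by the Schr\"odinger--Poisson system
\begin{equation}
\tag{SP}\label{SP}
i\partial_t u+\tfrac12\Delta u=-(\log|\cdot|*n)\,u,\qquad n=|u|^2,
\end{equation}
and in classical mechanics by the Vlasov--Poisson system
\begin{equation}
\tag{VP}\label{VP}
\partial_t f+v\cdot\nabla_x f+E_n\cdot\nabla_v f=0,\qquad n=\int_{\R^2} f\,dv .
\end{equation}
Here $n(t,x)$ is the charge density, and $E_\mu=\frac{x}{|x|^2}*\mu$ denotes the field of a measure $\mu$. For \eqref{SP} we take $u_0\in H^1(\R^2)$ with $xu_0\in L^2(\R^2)$, and for \eqref{VP} we take $0\le f_0\in C^1_c(\R^4)$. Each problem has a unique global solution \cite{Masaki,UO}, and the word \emph{solution} always refers to one of these. The scaling symmetries allow us to normalize any nonzero solution so that $\int n\,dx=1$. The conserved energy is
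$$H=\mcK(t)-\frac12\iint\log|x-y|\,n(t,x)n(t,y)\,dx\,dy,$$
where $\mcK=\frac12\|\nabla u\|_2^2$ or $\mcK=\frac12\iint|v|^2f\,dx\,dv$.

The potential energy is not bounded below, and the cloud expands faster than linearly. The relevant length $R(t)$ solves $\ddot R=1/R$ with $R(0)=1$ and $\dot R(0)=0$. We use $\tau=\dot R$ as a new time, so that
$$R=e^{\tau^2/2},\qquad dt=R\,d\tau,\qquad \frac{R}{t\tau}\to1,\qquad \frac{\tau^2}{2\log t}\to1 .$$
The rescaled density and the kinetic energy relative to the expansion are
$$\rho(\tau,x)=R^2n(t,Rx),\qquad K(\tau)=\frac12\Big\|\Big(\nabla-i\frac{\tau x}{R}\Big)u\Big\|_2^2\quad\text{or}\quad K(\tau)=\frac12\iint\Big|v-\frac{\tau x}{R}\Big|^2f\,dx\,dv .$$
The rescaled potential energy of a probability measure $\mu$ is
$$\mcW(\mu)=\frac12\int|x|^2\,d\mu-\frac12\iint\log|x-y|\,d\mu(x)\,d\mu(y).$$
Its unique minimizer is the uniform measure $\nu$ on the unit disc, and $\mcW(\nu)=3/8$; see \cite{ST}.

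Batt, Kunze and Rein \cite{BKR} proved that one-dimensional Vlasov--Poisson plasmas converge, after rescaling, to a uniform density. Dolbeault and Rein \cite{DR} introduced the variables above, found the Lyapunov functional $K+\mcW(\rho)$, and extended their method to fluid and quantum models. They asked for the limit of the rescaled solution, with the uniform ball as the natural conjecture. They showed that this conjecture is false in dimensions three and higher, and left the plane open \cite[Section 4]{DR}. For radial solutions of \eqref{VP} with angular momentum bounded away from zero, energy conservation and the virial identity were combined in \cite{BMP} to obtain the sharp growth of the support; we combine the same two laws to expand $\mcK$. We know of no published description of the limit profiles in the plane for general data.

To state the results, we identify $\R^2$ with $\C$. For a probability measure $\mu$ without atoms and a vector field $\zeta$, put
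\begin{equation}\label{eq:G}
\mcG(\mu,\zeta)=\frac12\iint\frac{\zeta(x)-\zeta(y)}{x-y}\,d\mu(x)\,d\mu(y)-\int\bar x\,\zeta(x)\,d\mu(x),\qquad \mcF=\re\mcG .
\end{equation}
If $\mu$ has a bounded density, then $\mcF(\mu,\zeta)=\int(E_\mu-x)\cdot\zeta\,d\mu$. The symmetrized form, familiar from the theory of vortex sheets \cite{Delort}, also makes sense for singular measures. We call $\mu$ \emph{critical} if $\mcW(\mu)<\infty$ and $\mcF(\mu,\zeta)=0$ for all $\zeta\in C_c^2$. We associate with $\mu$ the continuous function
\begin{equation}\label{eq:Q}
Q_\mu(z)=\bar z^2-2\int\frac{\overline{z-x}}{z-x}\,d\mu(x).
\end{equation}
Finally, $d_2$ is the quadratic Wasserstein distance, and $\Omega$ is the set of weak limit points of $\rho(\tau)$ as $\tau\to\infty$.

\begin{theorem}\label{T1}
For every solution of \eqref{SP} or \eqref{VP}, the following hold.
\begin{enumerate}
\item The set $\Omega$ is nonempty, and is compact and connected for $d_2$. Its elements are critical and have a common energy $\mcW_\infty$. As $\tau\to\infty$,
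$$K(\tau)\to0,\qquad \inf_{\mu\in\Omega}\Big(d_2(\rho(\tau),\mu)+\|E_{\rho(\tau)}-E_\mu\|_{L^2(\R^2)}\Big)\to0,$$
$$\mcK(t)=\tfrac12\log R(t)+H+\tfrac14-\mcW_\infty+o(1).$$
\item Every $\mu\in\Omega$ is supported in a disc of universal radius, satisfies $\int|x|^2d\mu=\frac12$, and has the form
\begin{equation}\label{eq:structure}
\mu=\frac1\pi\,\mcL^2\big|_{Z_\mu}+\frac{|Q_\mu|^{1/2}}{\pi}\,\mcH^1\big|_{\Gamma_\mu},\qquad Z_\mu=\{Q_\mu=0\}.
\end{equation}
Here $\Gamma_\mu$ is a relatively closed, one-dimensional $C^1$ submanifold of $\C\setminus Z_\mu$, possibly empty.
\item If $\Gamma_\mu$ is empty for one $\mu\in\Omega$, then $\Omega=\{\nu\}$ and $\mcW_\infty=3/8$.
\end{enumerate}
\end{theorem}

A free wave in the plane has density of order $t^{-2}$. The amount of charge that decays more slowly than this is
$$\alpha=\lim_{A\to\infty}\ \limsup_{t\to\infty}\int_{\{t^2n(t,x)>A\}}n(t,x)\,dx .$$

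\begin{theorem}\label{T2}
For every solution of \eqref{SP} or \eqref{VP}, there is $\mu\in\Omega$ with $\mu(\Gamma_\mu)\le\alpha$. In particular, if $\alpha=0$, then
$$d_2(\rho(\tau),\nu)+\|E_{\rho(\tau)}-E_\nu\|_2\to0,\qquad \mcK(t)=\tfrac12\log R(t)+H-\tfrac18+o(1).$$
\end{theorem}

\begin{corollary}\label{C1}
Either $\rho(\tau)$ converges to the uniform disc, or
$$\limsup_{t\to\infty}\,t^{2-2/q}\|n(t)\|_q=\infty\qquad\text{for every } q\in(1,\infty].$$
\end{corollary}

\begin{remark}
The disc is not the only critical measure. The uniform measure on the circle of radius $1/\sqrt2$ and the semicircle law on $[-\sqrt2,\sqrt2]$ are two others. Every critical measure is a stationary solution of the rescaled balance laws in Lemma \ref{L1}. These laws alone therefore cannot remove the curves from \eqref{eq:structure}. We do not know whether a solution of \eqref{SP} or \eqref{VP} can have $\Gamma_\mu\neq\emptyset$, and we do not prove that $\alpha=0$. This is the part of the question in \cite{DR} that remains open.
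\end{remark}

The condition $\alpha=0$ gives no compactness for $\rho$. It allows $\rho$ to be as large as $\tau^2$, and thus to concentrate on layers of width $\tau^{-2}$. Theorem \ref{T2} says that such layers cannot persist. The exponent comes from the dissipation bound $\int\tau K\,d\tau<\infty$, which makes the relative kinetic energy too small, by slightly more than a logarithm, to hold them together.

Several tools come from elsewhere. Lemma \ref{L3} is an interaction Morawetz estimate in the manner of \cite{CGT,PV}. The formula for the square of a Cauchy transform is standard for critical and reflectionless measures \cite{MFR,MPV,TV}. A decomposition analogous to \eqref{eq:structure} was obtained for Ginzburg--Landau vorticities by Rodiac \cite{Rodiac}, following Sandier and Serfaty \cite{SS}; we give a direct proof for our functional. The use of the second moment to recognize a circular patch is familiar from the aggregation equation \cite{BLL}. The proof of Theorem \ref{T2} uses the relation between the Cauchy kernel and Menger curvature due to Melnikov and Verdera \cite{Mel,MV}.

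Section \ref{sec:energy} contains the energy and force estimates, and Section \ref{sec:profiles} describes the limit profiles. The charge on the curves is estimated in Section \ref{sec:curves}. The theorems are assembled in Section \ref{sec:proofs}, and the rescaled balance laws are derived in the appendix. Constants $C$ may depend on the solution, but never on time.

\section{Estimates of the Energy and the Force}\label{sec:energy}

We call a vector field \emph{admissible} if it is $C^2$ with bounded first and second derivatives. Put $\hbar=1/R$ for \eqref{SP} and $\hbar=0$ for \eqref{VP}. The following lemma, proved in the appendix, contains all that we use about the equations.

\begin{lemma}\label{L1}
There are a vector field $j$ and a symmetric matrix field $\Pi\ge0$ with
$$j\otimes j\le\rho\,\Pi,\qquad \int\tr\Pi\,dx=2K,\qquad \hbar\|\nabla\rho\|_1\le\sqrt{8K},\qquad \partial_\tau\rho+\dv j=0,$$
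such that, for every admissible $\zeta$,
\begin{gather}
\Big(\frac d{d\tau}+\tau\Big)\int j\cdot\zeta=\mcF(\rho,\zeta)+\int\Pi:\nabla\zeta+\frac{\hbar^2}4\int\nabla\rho\cdot\nabla\dv\zeta,\label{eq:mom}\\
\frac d{d\tau}\big(K+\mcW(\rho)\big)=-2\tau K.\label{eq:lyap}
\end{gather}
\end{lemma}

In particular $\|j\|_1\le\sqrt{2K}$ and $|\int j\cdot\zeta|\le\sqrt{2K}\,\|\zeta\|_{L^2(\rho)}$.

The functional $2\mcW$ is the integral against $\mu\otimes\mu$ of the lower semicontinuous kernel
$$\tfrac12(|x|^2+|y|^2)-\log|x-y|\ \ge\ \tfrac14(|x|^2+|y|^2)-C .$$
Thus $\mcW$ is weakly lower semicontinuous, bounded below, and controls the second moment. By \eqref{eq:lyap}, $K$ and $\int|x|^2\rho$ are bounded, $K+\mcW(\rho)$ decreases to a finite limit $\mcW_\infty$, and
\begin{equation}\label{eq:kappa}
\kappa(T):=\int_T^{2T}\tau K(\tau)\,d\tau\quad\text{satisfies}\quad \kappa(T)\to0,\qquad \sum_{m\ge0}\kappa(2^m)<\infty .
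\end{equation}

Fix $\phi\in C^1_c(0,1)$ with $\int\phi^2=1$. For an interval $I=[\tau_0,\tau_0+\ell]$ we write
$$\av{a}_I=\int_0^1a(\tau_0+\ell s)\,\phi(s)^2\,ds,\qquad K_I=\frac1\ell\int_IK\,d\tau .$$
Note that $K_{[T,2T]}\le\kappa(T)/T^2$.

\begin{lemma}\label{L2}
Let $T\ge1$. For $\tau\in[T,2T]$,
\begin{equation}\label{eq:slow}
d_2(\rho(\tau),\rho(T))\le C\sqrt{\kappa(T)} .
\end{equation}
If $I\subset[T,2T]$ has length $\ell$ and $\zeta$ is admissible, then
\begin{equation}\label{eq:force}
\big|\av{\mcG(\rho,\zeta)}_I\big|\le C\Big(T+\frac1\ell\Big)K_I^{1/2}\av{\|\zeta\|^2_{L^2(\rho)}}_I^{1/2}+CK_I\|\nabla\zeta\|_\infty+Ce^{-T^2/2}\|\nabla^2\zeta\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
The continuity equation and $\int|j|^2/\rho\le2K$ give $d_2(\rho(\tau),\rho(T))\le\int_T^{2T}\sqrt{2K}\,d\tau$; see \cite[Theorem 8.3.1]{AGS}. The Cauchy--Schwarz inequality then gives \eqref{eq:slow}.

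For an absolutely continuous function $a$, integration by parts shows
\begin{equation}\label{eq:ibp}
\av{a'+\tau a}_I=\int_0^1a\,\phi\,\big(\tau\phi-2\ell^{-1}\phi'\big)\,ds .
\end{equation}
With $a=\int j\cdot\zeta$, this is bounded by the first term on the right of \eqref{eq:force}. The last two terms of \eqref{eq:mom} give the other two. This proves the estimate for $\mcF$, and $\im\mcG(\rho,\zeta)=\mcF(\rho,-i\zeta)$.
\end{proof}

The next estimate prevents a loss of potential energy at small scales.

\begin{lemma}\label{L3}
For all $T\ge1$ and $r>0$,
$$\av{\iint\log_+\frac r{|x-y|}\,\rho(x)\rho(y)\,dx\,dy}_{[T,2T]}\le C\sqrt r .$$
\end{lemma}

\begin{proof}
Let $a(x)=(r^2+|x|^2)^{1/2}$ and $\zeta=\nabla a*\rho(\tau)$. Then $|\zeta|\le1$ and $\partial_\tau\zeta=-\nabla^2a*j$. From \eqref{eq:mom},
\begin{align*}
\Big(\frac d{d\tau}+\tau\Big)\int j\cdot\zeta=\mcF(\rho,\zeta)&+\iint\nabla^2a(x-y):\big(\Pi(x)\rho(y)-j(x)\otimes j(y)\big)\\
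&+\frac{\hbar^2}4\iint\Delta a(x-y)\,\nabla\rho(x)\cdot\nabla\rho(y).
\end{align*}
Write $j=\rho U$. The first double integral is at least
$$\frac12\iint\nabla^2a(x-y):\big(U(x)-U(y)\big)^{\otimes2}\rho(x)\rho(y)\ge0 .$$
The second is nonnegative because $\Delta a=a^{-1}+r^2a^{-3}$ is a positive superposition of Gaussians. By \eqref{eq:ibp}, the average of the left side over $[T,2T]$ is at most $C\sqrt{\kappa(T)}$. Also $|\int x\cdot\zeta\,\rho|\le C$. Hence
$$\av{\iiint\frac{(x-y)\cdot(\nabla a(x-z)-\nabla a(y-z))}{|x-y|^2}\,\rho(x)\rho(y)\rho(z)}_{[T,2T]}\le C,$$
with $C$ independent of $r$. Since $\nabla^2a\ge r^2a^{-3}\,\mathrm{Id}$, the kernel is nonnegative, and it is at least $2^{-3/2}r^{-1}$ for $x,y\in B(z,r)$. The average of $\int\rho(B(z,r))^2\rho(z)\,dz$ is therefore at most $Cr$. By Cauchy--Schwarz, the average of $\rho\otimes\rho(\{|x-y|<r\})$ is at most $C\sqrt r$. Replace $r$ by $s$ and integrate against $ds/s$ over $(0,r)$.
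\end{proof}

\section{The Limit Profiles}\label{sec:profiles}

\subsection{Structure of Critical Measures}

We write $\dbar=\frac12(\partial_1+i\partial_2)$, $\partial=\frac12(\partial_1-i\partial_2)$, and $\mcC_\mu=\frac1z*\mu=\overline{E_\mu}$.

\begin{lemma}\label{L4}
Every critical measure $\mu$ has the properties in part 2 of Theorem \ref{T1}, and $E_\mu$ is locally bounded. If $\Gamma_\mu$ is empty, then $\mu=\nu$.
\end{lemma}

\begin{proof}
Finite energy implies that $\mu$ has no atoms and has a finite second moment. By cutting off and using dominated convergence, $\mcG(\mu,\zeta)=0$ for every admissible $\zeta$. The choice $\zeta(x)=x$ is the virial identity $\int|x|^2d\mu=\frac12$.

Next take $\zeta(x)=\int\varphi(z)(z-x)^{-1}dz$ with $\varphi\in C_c^\infty$. Then
$$\frac{\zeta(x)-\zeta(y)}{x-y}=\int\frac{\varphi(z)}{(z-x)(z-y)}\,dz .$$
The integral of the absolute value is at most $C(1+\log_+|x-y|^{-1})$, so Fubini's theorem applies. We obtain $\mcC_\mu(z)^2=2\int\bar x\,(z-x)^{-1}d\mu(x)$ almost everywhere. With $h=\mcC_\mu-\bar z$ and $Q=Q_\mu$, this reads $h^2=Q$. Altogether,
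\begin{equation}\label{eq:hQ}
h^2=Q,\qquad \dbar h=\pi\mu-1,\qquad \dbar Q=-2h,\qquad |Q-\bar z^2|\le2 .
\end{equation}
Thus $h$ is locally bounded, and $Q\in W^{1,p}_{\rm loc}$ for all $p<\infty$. For $g\in W^{1,1}_{\rm loc}\cap C^0$, mollifying $g$ justifies the product rule
\begin{equation}\label{eq:prod}
\dbar(gh)=g\,(\pi\mu-1)+h\,\dbar g .
\end{equation}

We first work near a point where $Q\ne0$. Let $q$ be a continuous branch of $\sqrt Q$. Then $h=\chi q$ with $\chi=\pm1$ almost everywhere, and $\dbar q=-\chi$. Taking $g=1/q$ in \eqref{eq:prod} gives
$$\partial_1\chi+i\partial_2\chi=2\pi\mu/q .$$
In a small neighborhood the direction of $1/q$ is nearly constant, so $\chi$ is monotone along an open cone of directions. Hence $\chi$ is constant, or it changes sign across a single Lipschitz graph. The normal of this graph is the continuous field $\bar q/|q|$, so the graph is $C^1$. Since $|\nabla\chi|$ is twice arclength on it, $\mu=\pi^{-1}|q|\,\mcH^1$ there. This proves \eqref{eq:structure} outside $Z_\mu$, with $\Gamma_\mu=\supp\mu\setminus Z_\mu$.

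We turn to $Z_\mu$. For $\lambda>0$ let $V(y)=y\,(\lambda^2+|y|^2)^{-1/2}$, so that
$$|V|\le1,\qquad (\lambda^2+|y|^2)^{-1/2}\le\dv V\le2(\lambda^2+|y|^2)^{-1/2}.$$
The function $(\dv V)(Q)\det\nabla Q$ is the divergence of a field bounded by $C|\nabla Q|$. Indeed, it is the pullback of $d(V_1dy_2-V_2dy_1)$. Moreover
$$\det\nabla Q=|\partial Q|^2-|\dbar Q|^2=|\partial Q|^2-4|Q| .$$
Testing with a nonnegative cutoff and letting $\lambda\to0$, we find that $|\nabla Q|^2/|Q|$ is locally integrable when extended by zero to $Z_\mu$. Now apply \eqref{eq:prod} with $g=\min(|Q|/\lambda,1)$. We have
$$|h\,\dbar g|\le\one_{\{0<|Q|<\lambda\}}\frac{|\nabla Q|}{|Q|^{1/2}}\to0\quad\text{in }L^1_{\rm loc}.$$
Also $gh\to h$ in $L^1_{\rm loc}$, and $g\to\one_{\C\setminus Z_\mu}$ at every point. Therefore $\pi\mu-1=\one_{\C\setminus Z_\mu}(\pi\mu-1)$. This says that $\mu=\pi^{-1}\mcL^2$ on $Z_\mu$.

By \eqref{eq:hQ}, $Z_\mu\subset\{|z|\le\sqrt2\}$. Suppose that $z_0\in\Gamma_\mu$ with $|z_0|$ large. On $B(z_0,|z_0|/2)$ we may take $q=\bar z(1+O(|z_0|^{-2}))$, so the normal of $\Gamma_\mu$ is within an angle $\pi/4$ of $z_0$. The component through $z_0$ cannot close up in this disc and must leave it. It then carries charge at least $c|z_0|^2$. Since the total charge is one, $|z_0|$ is universally bounded.

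Finally, suppose $\Gamma_\mu=\emptyset$. Then $Z_\mu$ has area $\pi$ and $\int_{Z_\mu}|x|^2dx=\pi/2$. Among sets of area $\pi$, this is the least possible second moment, and only the unit disc attains it, up to null sets.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{L5}
Suppose that $T_k\to\infty$ and $\rho(T_k)\rightharpoonup\mu$. Then $\mu$ is critical, $\mcW(\mu)=\mcW_\infty$, and
$$\sup_{\tau\in[T_k,2T_k]}d_2(\rho(\tau),\mu)\to0,\qquad K(T_k)\to0,\qquad \|E_{\rho(T_k)}-E_\mu\|_2\to0 .$$
\end{lemma}

\begin{proof}
Let $I_k=[T_k,2T_k]$. By lower semicontinuity $\mcW(\mu)<\infty$, so $\mu$ has no atoms. By \eqref{eq:slow}, $\rho(\tau_k)\rightharpoonup\mu$ for every choice of $\tau_k\in I_k$. For $\zeta\in C_c^2$, the kernel in \eqref{eq:G} is bounded and is continuous off the diagonal. Hence $\mcF(\rho(\tau),\zeta)\to\mcF(\mu,\zeta)$ uniformly on $I_k$. The right side of \eqref{eq:force} tends to zero for $I=I_k$, so $\mu$ is critical.

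With $\zeta(x)=x$, \eqref{eq:force} gives $\av{\frac12-\int|x|^2\rho}_{I_k}\to0$. By \eqref{eq:slow} and Lemma \ref{L4},
$$\int|x|^2\rho(\tau)\to\frac12=\int|x|^2d\mu$$
uniformly on $I_k$. This upgrades weak convergence to convergence in $d_2$.

Let $\mcW_r$ be $\mcW$ with $\log|x-y|$ replaced by $\log\max(|x-y|,r)$. It is continuous for $d_2$, and $\mcW_r(\mu)\uparrow\mcW(\mu)$ as $r\downarrow0$. Lemma \ref{L3} gives $0\le\av{\mcW(\rho)-\mcW_r(\rho)}_{I_k}\le C\sqrt r$. Thus $\av{\mcW(\rho)}_{I_k}\to\mcW(\mu)$. Since $\av{K}_{I_k}\to0$, we conclude that $\mcW_\infty=\mcW(\mu)$. Lower semicontinuity now gives
$$\mcW_\infty\le\liminf\mcW(\rho(T_k))=\mcW_\infty-\limsup K(T_k).$$
Therefore $K(T_k)\to0$ and $\mcW(\rho(T_k))\to\mcW(\mu)$.

Lastly, with $\rho_k=\rho(T_k)$,
$$\|E_{\rho_k}-E_\mu\|_2^2=-2\pi\iint\log|x-y|\,d(\rho_k-\mu)(x)\,d(\rho_k-\mu)(y).$$
We have just shown that the logarithmic energy of $\rho_k$ converges to that of $\mu$. The mixed term converges too, because the potential of $\mu$ is continuous with logarithmic growth by Lemma \ref{L4}. So the right side tends to zero.
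\end{proof}

\section{Estimates of the Charge on Curves}\label{sec:curves}

We will show that the charge of moderate density ends up in $Z_\mu$. It feels almost no force, so $h$ nearly vanishes on it. The difficulty is to justify $h^2\approx Q$ on this charge, which may occupy a very thin set.

\subsection{Choice of Times and Scales}

By \eqref{eq:kappa}, there is a sequence of dyadic times $T\to\infty$ with $\kappa(T)\log T\to0$. Passing to a subsequence, $\rho(T)\rightharpoonup\mu\in\Omega$. All limits in this section are taken along this sequence. Put
$$L=\log T,\qquad \eps=\max\big((\kappa(T)L)^{1/4},\,L^{-1}\big)\to0,\qquad \delta=\frac{\eps}{T^2L}.$$
Divide $[T,2T]$ into equal intervals whose length $\ell$ lies between $\eps/(T\sqrt L)$ and twice this number. One of them, $I=[\tau_0,\tau_0+\ell]$, satisfies $K_I\le\kappa(T)/T^2\le\eps^3\delta$. We write $\av{\cdot}=\av{\cdot}_I$ and $\rho_0=\rho(\tau_0)$. Then
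\begin{equation}\label{eq:flux}
\int_I\|j\|_1\,d\tau\le\ell\sqrt{2K_I}\le C\eps^2\delta .
\end{equation}
Moreover $(T+\ell^{-1})K_I^{1/2}\le2\eps$ and $e^{-T^2/2}\delta^{-3}\le C\eps$. So \eqref{eq:force} gives
\begin{equation}\label{eq:test}
|\av{\mcG(\rho,\zeta)}|\le C\eps\Big(1+\av{\|\zeta\|^2_{L^2(\rho)}}^{1/2}\Big)\quad\text{if}\quad \delta\|\nabla\zeta\|_\infty+\delta^3\|\nabla^2\zeta\|_\infty\le C .
\end{equation}

Let $\eta\ge0$ be a smooth even function of integral one supported in the unit disc. Set $\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$ and $\tilde\rho=\eta_\delta*\rho$. Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, zero near the origin, and equal to one on $[1,\infty)$. Define
$$c(x)=\frac{\vartheta(|x|/\delta)}{x},\qquad \omega(x)=\frac1{\delta^2+|x|^2},\qquad h_\tau(z)=(c*\rho(\tau))(z)-\bar z .$$
The kernel $c$ is odd, and $|c|\le C\omega^{1/2}$, $|\nabla c|\le C\omega$, $|\nabla^2c|\le C\delta^{-3}$. Also $\delta|\nabla\omega|\le\omega$. Fix an open disc $B$ containing $\supp\mu$. Since $\log(1/\delta)\le CL$,
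\begin{equation}\label{eq:omega}
\sup_x\int_B\omega(x-z)\,dz\le CL .
\end{equation}

Fix $A>0$, on which constants may now depend. Let
$$\rho'=\eta_\delta*\big(\rho_0\one_{\{\rho_0\le AT^2\}}\big),\qquad\text{so that}\qquad \rho'\le\min\big(\tilde\rho(\tau_0),AT^2\big).$$

\begin{lemma}\label{L6}
There is a set $G\subset B$ with $\int_{\C\setminus G}\rho'\to0$ such that, for all $z\in G$ and $\tau\in I$,
\begin{equation}\label{eq:good}
\tilde\rho(\tau_0,z)\le2\tilde\rho(\tau,z),\qquad \delta\,(\omega*\rho(\tau))(z)\le\sqrt\eps,\qquad |h_\tau(z)|\le2\eps^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{align*}
b_1&=\sup_{\tau\in I}|\tilde\rho(\tau)-\tilde\rho(\tau_0)|,\\
b_2&=\sup_{\tau\in I}\big(\delta\,\omega*\rho(\tau)+|h_\tau-h_{\tau_0}|\big).
\end{align*}
The continuity equation gives
$$b_1\le|\nabla\eta_\delta|*\int_I|j|\,d\tau,\qquad b_2\le\delta\,\omega*\rho_0+C\,\omega*\int_I|j|\,d\tau .$$
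By \eqref{eq:flux} and \eqref{eq:omega}, $\|b_1\|_1\le C\eps^2$ and $\|b_2\|_{L^1(B)}\le C\delta L=C\eps T^{-2}$. Let
$$G_0=\big\{z\in B:\ b_1(z)\le\tfrac12\tilde\rho(\tau_0,z),\ \ b_2(z)\le\sqrt\eps\big\}.$$
The first condition discards $\rho'$-mass at most $2\|b_1\|_1$. The second discards a set of area at most $C\sqrt\eps\,T^{-2}$, hence $\rho'$-mass at most $C\sqrt\eps$. The mass outside $B$ tends to zero. So $\int_{\C\setminus G_0}\rho'\to0$, and the first two bounds in \eqref{eq:good} hold on $G_0$.

We now test the force. Let $e=\overline{h_{\tau_0}}/|h_{\tau_0}|$, with $e=0$ where $h_{\tau_0}=0$, and let $\zeta=\eta_\delta*(e\one_{G_0})$. Then $|\zeta|\le1$, and \eqref{eq:test} gives $|\av{\mcG(\rho,\zeta)}|\le C\eps$. On the other hand,
$$\mcG(\rho,\zeta)=\int\zeta\,h_\tau\,\rho+\frac12\iint\big(\zeta(x)-\zeta(y)\big)\Big(\frac1{x-y}-c(x-y)\Big)\rho(x)\rho(y).$$
The last kernel is $O(\delta^{-1})$. It vanishes unless $|x-y|<\delta$ and $x$ is within $2\delta$ of $G_0$. For $z\in G_0$,
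$$\rho(\tau)(B(z,3\delta))\le10\,\delta^2(\omega*\rho(\tau))(z)\le10\,\delta\sqrt\eps .$$
So the double integral is $O(\sqrt\eps)$. Next, if $z\in G_0$ and $|x-z|<\delta$, then
$$|h_\tau(x)-h_{\tau_0}(z)|\le Cb_2(z)+\delta\le C\sqrt\eps .$$
Inserting the definition of $\zeta$, we obtain
$$\mcG(\rho,\zeta)=\int_{G_0}\tilde\rho(\tau)\,|h_{\tau_0}|\,dz+O(\sqrt\eps).$$
Averaging in $\tau$ and using $\rho'\le2\tilde\rho(\tau)$ on $G_0$ yields $\int_{G_0}\rho'|h_{\tau_0}|\le C\sqrt\eps$. By Chebyshev's inequality, $G=G_0\cap\{|h_{\tau_0}|\le\eps^{1/4}\}$ has the required properties.
\end{proof}

\subsection{The Field of the Moderate Charge}

Fix a continuous function $\varphi$ with $0\le\varphi\le1$, and from now on put
$$\sigma=\varphi\,\rho'\,\one_G,\qquad \zeta=c*\sigma .$$
By \eqref{eq:omega} and \eqref{eq:good},
\begin{equation}\label{eq:sigma}
\sigma\le2\tilde\rho(\tau)\ \text{ for }\tau\in I,\qquad \delta\|\omega*\sigma\|_\infty\le C\eps,\qquad \sup_x\sigma(B(x,4\delta))\le C\eps\delta .
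\end{equation}
In particular $\delta\|\nabla\zeta\|_\infty\le C\eps$, so \eqref{eq:test} applies to both $\zeta$ and $\bar\zeta$. To make use of it, we must bound $\zeta$ in $L^2(\rho)$.

The Menger curvature of three distinct points is the reciprocal of their circumradius,
\begin{equation}\label{eq:menger}
k(x,y,z)=\frac{2\dist(y,\Lambda_{xz})}{|x-y|\,|y-z|},
\end{equation}
where $\Lambda_{xz}$ is the line through $x$ and $z$. It is symmetric, and is at most $2$ divided by the length of any side. Melnikov's identity \cite{Mel} states that $k^2$ is the sum of $\big((x-y)\overline{(x-z)}\big)^{-1}$ over the six orderings of the points. We use the two kernels
\begin{align*}
S(x,y;z)&=c(z-x)\,c(z-y)+\frac{c(x-z)-c(y-z)}{x-y},\\
P(x,y;z)&=\re\bigg[c(z-x)\,\overline{c(z-y)}+\frac{\overline{c(x-z)}-\overline{c(y-z)}}{x-y}\bigg].
\end{align*}
If $|x-z|\ge\delta$ and $|y-z|\ge\delta$, then $S=0$ by partial fractions, and $P=\frac12k^2$ by Melnikov's identity. Otherwise,
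\begin{equation}\label{eq:D}
|S|+|P|\le CD,\qquad D(x,y;z):=\one_{\{|x-z|<\delta\}}\,\omega(y-z)+\one_{\{|y-z|<\delta\}}\,\omega(x-z).
\end{equation}
To check this, suppose $|x-z|<\delta$. When $|y-z|\le2\delta$, all terms are $O(\delta^{-2})$. When $|y-z|>2\delta$, the two terms containing $c(x-z)$ combine into a factor of size $O(\delta^{-1})$ times
$$\frac1{x-y}-\frac1{z-y}=O\big(\delta|y-z|^{-2}\big),$$
and the remaining term is $O(|y-z|^{-2})$.

By \eqref{eq:good} and \eqref{eq:sigma}, for all $\tau\in I$,
\begin{equation}\label{eq:Dint}
\sup_{z\in G}\iint D(x,y;z)\,\rho(x)\rho(y)\le C\eps,\qquad \sup_{z\in\C}\iint D(x,y;z)\,\sigma(x)\sigma(y)\le C\eps^2 .
\end{equation}

\begin{lemma}\label{L7}
The quantity $N=\av{\|\zeta\|^2_{L^2(\rho)}}^{1/2}$ is bounded as $T\to\infty$.
\end{lemma}

\begin{proof}
For $\tau\in I$ let
$$M(\tau)=\iiint_{|x-z|\ge\delta,\ |y-z|\ge\delta}k(x,y,z)^2\,\rho(x)\rho(y)\sigma(z).$$
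Integrating $P$ gives
$$\iiint P(x,y;z)\,\rho(x)\rho(y)\sigma(z)=\int|c*\rho|^2\sigma+2\mcF(\rho,\bar\zeta)+2\int x\cdot\bar\zeta\,\rho .$$
On $G$ we have $|c*\rho|\le|h_\tau|+|z|\le C$. The left side equals $\frac12M+O(\eps)$ by \eqref{eq:Dint}. So \eqref{eq:test} and the bound on the second moment give
\begin{equation}\label{eq:Mup}
\av M\le C+CN .
\end{equation}

We now exchange the roles of the measures:
\begin{equation}\label{eq:exch}
\iiint P(y,z;x)\,\sigma(y)\sigma(z)\rho(x)=\int|\zeta|^2\rho+2\re\int\overline{c*\rho}\ \mcC_\sigma\,\sigma .
\end{equation}
Since $\sigma\le AT^2$, we have $|\mcC_\sigma-\zeta|\le C\delta T^2\le C$. By \eqref{eq:sigma},
$$\int|\zeta|\,\sigma\le2\int|\zeta|\,\rho+2\delta\|\nabla\zeta\|_\infty .$$
The last term of \eqref{eq:exch} is therefore bounded by $C+C\|\zeta\|_{L^2(\rho)}$. By \eqref{eq:Dint}, the left side is $\frac12M'+O(\eps^2)$, where
$$M'=\iiint_{|x-y|\ge\delta,\ |x-z|\ge\delta}k(x,y,z)^2\,\rho(x)\sigma(y)\sigma(z).$$

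We claim that $M'\le CM+C\eps^2$. On the domain of integration, $k^2\le C\min(\omega(x-y),\omega(x-z))$. By \eqref{eq:sigma}, the triples with a side shorter than $4\delta$ contribute at most $C(\eps\delta)(\eps/\delta)$. If all sides are at least $4\delta$ and $|y'-y|<\delta$, then \eqref{eq:menger} implies
$$k(x,y,z)\le2k(x,y',z)+\frac{2\delta}{|x-y|\,|y-z|} .$$
The square of the last term is at most $C\delta^2\omega(x-y)\omega(y-z)$, and its integral is $O(\eps^2)$ by \eqref{eq:sigma}. For the other term we use $\sigma(y)\le2\int\eta_\delta(y-y')\rho(y')\,dy'$. Since $|y'-z|\ge3\delta$ and $|x-z|\ge4\delta$, it contributes at most $CM$. This proves the claim.

Averaging \eqref{eq:exch} and using \eqref{eq:Mup}, we find $N^2\le C+CN$. As $N$ is finite, it is bounded.
\end{proof}

\begin{lemma}\label{L8}
The limit $\mu$ satisfies
$$\mu(Z_\mu)\ge\limsup_{T\to\infty}\int_{\{\rho_0\le AT^2\}}\rho_0\,dx .$$
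\end{lemma}

\begin{proof}
Pass to a subsequence along which the upper limit is attained and $\rho'\one_G$ converges weakly to a measure $\mu'$. Then $\mu'\le\mu$. By Lemma \ref{L6}, the mass of $\mu'$ equals the right side above. It suffices to show that $\mu'$ is carried by $Z_\mu$.

Integrating $S$ and using \eqref{eq:Dint} gives
$$\int(c*\rho)^2\sigma+2\mcG(\rho,\zeta)+2\int\bar x\,\zeta\,\rho=O(\eps).$$
Since $c$ is odd and $\bar x=\bar z-\overline{(z-x)}$, this can be written as
$$\int\big(h_\tau^2-Q_\tau\big)\,\sigma=-2\mcG(\rho,\zeta)+O(\eps),\qquad Q_\tau(z):=\bar z^2-2\int\overline{(z-x)}\,c(z-x)\,\rho(\tau,x)\,dx .$$
The average of the right side tends to zero, by \eqref{eq:test} and Lemma \ref{L7}. Also $|h_\tau|\le2\eps^{1/4}$ on $G$. Hence $\av{\int Q_\tau\sigma}\to0$.

The kernel $\bar w\,c(w)$ is bounded by one and equals $\bar w/w$ for $|w|\ge\delta$. The measure $\mu$ has no atoms, and $\rho(\tau)\to\mu$ uniformly on $I$ by Lemma \ref{L5}. It follows that $Q_\tau\to Q_\mu$ uniformly for $z\in\bar B$ and $\tau\in I$. Therefore $\int\varphi\,Q_\mu\,d\mu'=0$. This holds for every continuous $\varphi$ with $0\le\varphi\le1$, so $Q_\mu=0$ $\mu'$-almost everywhere.
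\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
The second moments of $\rho(\tau)$ are bounded, so every sequence of times tending to infinity has a subsequence to which Lemma \ref{L5} applies. This proves that the elements of $\Omega$ are critical with energy $\mcW_\infty$, and that $K$ and the distance to $\Omega$ tend to zero. It also shows that the continuous curve $\rho(\tau)$ is precompact for $d_2$. Its limit set is therefore nonempty, compact and connected. By conservation of energy,
$$\mcK=H+\frac12\log R+\frac12\iint\log|x-y|\,\rho(x)\rho(y)=H+\frac12\log R+\frac12\int|x|^2\rho-\mcW(\rho).$$
The last two terms converge to $\frac14-\mcW_\infty$, which completes part 1.

Part 2 is Lemma \ref{L4}. If $\Gamma_\mu=\emptyset$ for some $\mu\in\Omega$, the same lemma gives $\mu=\nu$. Then $\mcW_\infty=\mcW(\nu)$, so every element of $\Omega$ minimizes $\mcW$ and equals $\nu$.
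\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mu$ be the limit chosen in Section \ref{sec:curves}; it does not depend on $A$. We have $\tau_0\in[T,2T]$ and $R/(t\tau)\to1$. So, for large $T$, the condition $\rho_0>AT^2$ implies $t^2n>A/5$ at the corresponding point and time. By Lemma \ref{L8},
$$\mu(\Gamma_\mu)=1-\mu(Z_\mu)\le\limsup_{t\to\infty}\int_{\{t^2n>A/5\}}n\,dx .$$
Letting $A\to\infty$ gives $\mu(\Gamma_\mu)\le\alpha$. The density of $\mu$ on $\Gamma_\mu$ is positive, so $\alpha=0$ forces $\Gamma_\mu=\emptyset$. The remaining statements follow from Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $1<q<\infty$,
$$\int_{\{t^2n>A\}}n\,dx\le A^{1-q}\big(t^{2-2/q}\|n(t)\|_q\big)^q .$$
Hence a finite upper limit for one such $q$ implies $\alpha=0$. The same is immediate for $q=\infty$. Now apply Theorem \ref{T2}.
\end{proof}

\appendix
\section{Derivation of the Rescaled Balance Laws}

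We prove Lemma \ref{L1}. In the original variables, define the current and the momentum flux by
$$J=\im(\bar u\nabla u),\quad \Theta=\re(\nabla\bar u\otimes\nabla u)\qquad\text{or}\qquad J=\int vf\,dv,\quad \Theta=\int v\otimes v\,f\,dv .$$
With $\theta=1$ for \eqref{SP} and $\theta=0$ for \eqref{VP},
\begin{equation}\label{eq:local}
\partial_tn+\dv J=0,\qquad \partial_tJ+\dv\Theta=nE_n+\frac\theta4\nabla\Delta n .
\end{equation}
For \eqref{VP} these are the first two velocity moments of the equation.

For \eqref{SP}, \cite[Theorem 1.1]{Masaki} gives a global solution, continuous in $H^1\cap L^2(\log\langle x\rangle\,dx)$, that conserves charge and energy. The field $E_n$ is bounded because $n\in L^1\cap L^3$. The potential is thus locally Lipschitz, and \eqref{eq:local} follows in the sense of distributions by mollifying $u$. Testing the first law with truncations of $|x|^2$ shows that $xu$ remains in $L^2$, continuously in time. Cutting off then allows test fields of linear growth with bounded first and second derivatives in the second law.

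Put $\xi=x/R$. For \eqref{VP}, let $w=v-\tau\xi$ and
$$j(\tau,\xi)=R^2\int wf\,dv,\qquad \Pi(\tau,\xi)=R^2\int w\otimes w\,f\,dv .$$
For \eqref{SP}, let $\mathcal D=\nabla_x-i\tau\xi$ and
$$j(\tau,\xi)=R^2\im(\bar u\,\mathcal Du),\qquad \Pi(\tau,\xi)=R^2\re(\overline{\mathcal Du}\otimes\mathcal Du).$$
In both cases $\int\tr\Pi\,d\xi=2K$, and $j\otimes j\le\rho\Pi$ by Cauchy--Schwarz. For \eqref{SP}, the identity $\nabla_\xi\rho=2R^3\re(\bar u\,\mathcal Du)$ gives the bound on $\hbar\|\nabla\rho\|_1$.

We have $\dot\tau=1/R$, $\dot R=\tau$ and $RE_n(R\xi)=E_\rho(\xi)$. Changing variables in \eqref{eq:local} gives
$$\partial_\tau\rho+\dv j=0,\qquad \partial_\tau j+\tau j+\dv\Pi=\rho\,(E_\rho-\xi)+\frac{\hbar^2}4\nabla\Delta\rho .$$
Testing the second equation and symmetrizing the field term yields \eqref{eq:mom}.

Finally, let $V(t)=\frac12\int|x|^2n\,dx$. The laws \eqref{eq:local} give $\dot V=\int x\cdot J\,dx$ and the virial identity $\ddot V=2\mcK+\frac12$. Expanding the square in $K$ and using conservation of energy,
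$$K=\mcK-\frac\tau R\dot V+\frac{\tau^2}{R^2}V,\qquad K+\mcW(\rho)=H+\frac12\log R-\frac\tau R\dot V+\frac{1+\tau^2}{R^2}V .$$
The $t$-derivative of the second expression is
$$-\frac{2\tau}R\Big(\mcK-\frac\tau R\dot V+\frac{\tau^2}{R^2}V\Big)=-\frac{2\tau}RK .$$
Since $dt=R\,d\tau$, this is \eqref{eq:lyap}, the Lyapunov identity of \cite{DR}.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BKR} J. Batt, M. Kunze and G. Rein, On the asymptotic behavior of a one-dimensional, monocharged plasma and a rescaling method, \emph{Adv. Differential Equations} 3 (1998), 271--292.

\bibitem{BMP} J. Ben-Artzi, B. Morisse and S. Pankavich, Asymptotic growth and decay of two-dimensional symmetric plasmas, arXiv:2202.03717.

\bibitem{BLL} A. Bertozzi, T. Laurent and F. L\'eger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1140005.

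\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, \emph{Comm. Pure Appl. Math.} 62 (2009), 920--968.

\bibitem{Delort} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991), 553--586.

\bibitem{DR} J. Dolbeault and G. Rein, Time-dependent rescalings and Lyapunov functionals for the Vlasov--Poisson and Euler--Poisson systems, and for related models of kinetic equations, fluid dynamics and quantum physics, \emph{Math. Models Methods Appl. Sci.} 11 (2001), 407--432; arXiv:math/9910041.

\bibitem{MFR} A. Mart\'inez-Finkelshtein and E. A. Rakhmanov, Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, \emph{Comm. Math. Phys.} 302 (2011), 53--111.

\bibitem{Masaki} S. Masaki, Energy solution to a Schr\"odinger--Poisson system in the two-dimensional whole space, \emph{SIAM J. Math. Anal.} 43 (2011), 2719--2731; arXiv:1001.4308.

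\bibitem{Mel} M. S. Melnikov, Analytic capacity: discrete approach and curvature of measure, \emph{Sb. Math.} 186 (1995), 827--846.

\bibitem{MPV} M. Melnikov, A. Poltoratski and A. Volberg, Uniqueness theorems for Cauchy integrals, \emph{Publ. Mat.} 52 (2008), 289--314.

\bibitem{MV} M. S. Melnikov and J. Verdera, A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs, \emph{Internat. Math. Res. Notices} (1995), 325--331.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 261--290.

\bibitem{Rodiac} R. Rodiac, Description of limiting vorticities for the magnetic 2D Ginzburg--Landau equations, arXiv:1803.02239.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{SS} E. Sandier and S. Serfaty, \emph{Vortices in the Magnetic Ginzburg--Landau Model}, Birkh\"auser, 2007.

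\bibitem{TV} X. Tolsa and J. Verdera, May the Cauchy transform of a non-trivial finite measure vanish on the support of the measure?, \emph{Ann. Acad. Sci. Fenn. Math.} 31 (2006), 479--494.

\bibitem{UO} S. Ukai and T. Okabe, On classical solutions in the large in time of two-dimensional Vlasov's equation, \emph{Osaka J. Math.} 15 (1978), 245--261.

\end{thebibliography}

\end{document}
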